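\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm, tikz}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The maximum number of edges of separated multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that a multigraph with $n\ge 4$ vertices is drawn in the plane so that no two edges cross more than once, and any two parallel edges form a simple closed curve that surrounds a vertex. We prove that the largest possible number of edges is exactly $2(n-1)^2$. Fox, Pach, and Suk gave the upper bound $64n^2\log n$, and a theorem of Przytycki on systems of arcs implies the bound $2n(n-1)$. Our upper bound remains valid if parallel edges are only assumed to be non-homotopic. We also show that if a vertex is required on both sides of each such closed curve, as in the original question of Kaufmann, Pach, T\'oth, and Ueckerdt, then the maximum is exactly $2(n-1)(n-2)$.
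\end{abstract}

\section{Introduction}

In a \emph{topological multigraph}, the vertices are distinct points of the plane, and each edge is a simple arc that joins two different vertices and avoids all the others. Thus, there are no loops, but there may be \emph{parallel} edges, that is, edges with the same pair of endpoints. Every common interior point of two edges is required to be a proper crossing. The multigraph is \emph{single-crossing} if no two of its edges, adjacent or not, cross more than once.

The crossing lemma of Ajtai, Chv\'atal, Newborn, Szemer\'edi~\cite{ACNS} and Leighton~\cite{L} guarantees $\Omega(e^3/n^2)$ crossings in every drawing of a simple graph with $n$ vertices and $e>4n$ edges. Pach and T\'oth~\cite{PT} and Kaufmann, Pach, T\'oth, and Ueckerdt~\cite{KPTU} extended it to several classes of topological multigraphs. Their method reduces the problem to an extremal question: how many edges can an $n$-vertex member of the class have? We answer this question for single-crossing multigraphs of the following kinds.

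\begin{definition}
A topological multigraph is \emph{separated} if any two parallel edges form a simple closed curve with a vertex in its interior. It is \emph{strongly separated} if every such curve also has a vertex in its exterior. It is \emph{non-homotopic} if no edge can be deformed in the plane into a parallel edge, keeping its endpoints fixed and its interior disjoint from the vertex set.
\end{definition}

Every separated multigraph is non-homotopic. We use the word ``separated'' as in~\cite{FPS}; in~\cite{KPTU}, it stands for what we call strongly separated.
\smallskip

Pach and T\'oth~\cite{PT} showed that a strongly separated single-crossing multigraph in which adjacent edges do not cross has at most $n(n-2)$ edges, and that this is tight. Kaufmann \emph{et al.}~\cite{KPTU} asked what happens if adjacent edges may cross. Fox, Pach, and Suk~\cite{FPS} proved that a separated single-crossing multigraph has at most $64n^2\log_2 n$ edges. Hubard and Parlier~\cite{HP} then pointed out that an earlier theorem of Przytycki~\cite{P} on arcs in punctured surfaces (Theorem~\ref{prz} below) applies to these drawings, and used it to prove a crossing lemma with no logarithmic loss. Przytycki's theorem bounds the number of edges by $2n(n-1)$ in the separated case, and by $2(n-1)(n-2)$ in the strongly separated case. However, his extremal family \cite[Example~1.3]{P} contains loops and, in general, crossing parallel edges, so it does not show that even the leading constant $2$ is correct for separated multigraphs.

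In this note, we find the exact maximum.

\begin{theorem}\label{upper}
Every non-homotopic single-crossing topological multigraph $G$ on $n\ge 3$ vertices satisfies $|E(G)|\le 2(n-1)^2$. In particular, this holds if $G$ is separated and single-crossing.
\end{theorem}

\begin{theorem}\label{lower}
For every $n\ge 4$, there is a separated single-crossing topological multigraph with $n$ vertices and $2(n-1)^2$ edges.
\end{theorem}

The condition $n\ge4$ is necessary: for $n=2$ and $n=3$, the maximum for separated multigraphs is $1$ and $6$, respectively. We also obtain the exact answer in the setting of~\cite{KPTU}.

\begin{corollary}\label{cor}
For every $n\ge 4$, the maximum number of edges of a strongly separated single-crossing topological multigraph on $n$ vertices is $2(n-1)(n-2)$.
\end{corollary}

In other words, on a sphere with at least four punctures, Przytycki's bound can be attained with no loops and no crossings between parallel arcs. For four punctures, such an example appears in \cite[Section~2]{P}. If two edges are allowed to cross twice, the situation is quite different: a strongly separated multigraph can then have $\binom n2(n-2)$ edges~\cite{KPTU}.
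\smallskip

Both proofs build on ideas from~\cite{P}. Theorem~\ref{upper} is deduced from Przytycki's theorem by adapting the argument of forgetting a puncture, which he used in \cite[Section~5]{P} for arcs with two prescribed endpoints. The main step is a sharp bound on the number of empty lenses with a common point; such families of lenses are also central to~\cite{FPS}. For Theorem~\ref{lower}, we start with a variant of Przytycki's example, and replace its loops and a quadratic number of its other edges by the same number of edges of a different kind.

Theorems~\ref{upper} and~\ref{lower} are proved in Sections~\ref{secupper} and~\ref{seclower}, which can be read independently. Corollary~\ref{cor} is derived in Section~\ref{seccor}.

\section{Proof of Theorem \ref{upper}}\label{secupper}

An \emph{arc} on a punctured sphere is a simple curve joining two different punctures. Homotopies of arcs keep the ends at these punctures and otherwise avoid all punctures. We use the following special case of \cite[Theorem~1.2]{P}.

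\begin{theorem}[Przytycki]\label{prz}
On a sphere with $r\ge 3$ punctures, any family of pairwise non-homotopic arcs, any two of which cross at most once, has at most $2(r-1)(r-2)$ members.
\end{theorem}

Fix a set $V$ of $n\ge3$ points in the plane. Complete the plane to a sphere $\mathbb S^2$ by adding a point $o$ at infinity, and put
$$X=\mathbb S^2\setminus (V\cup\{o\}),\qquad Y=\mathbb S^2\setminus V.$$
A multigraph on $V$ is non-homotopic if and only if its edges are pairwise non-homotopic in $X$. Let $G$ be a non-homotopic single-crossing multigraph on $V$ with as many edges as possible; it exists by Theorem~\ref{prz}. We will show that few of its edges are lost when we pass to homotopy classes in $Y$.

Equip $X$ with a complete hyperbolic metric of finite area. We need the following standard facts; see \cite[Section~1.2]{FM} and \cite[Section~2]{P}. Every arc is homotopic to a unique geodesic, which is again simple, and two distinct geodesics have the least possible number of crossings in their homotopy classes. Hence, we may assume that \emph{the edges of $G$ are geodesics}. A \emph{half-bigon at $u$} is an open disk bounded by two segments of edges, both running from a vertex $u$ to the same crossing. Every half-bigon contains a point of $V\cup\{o\}$, because two geodesics of the hyperbolic plane with a common ideal endpoint cannot cross.

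An \emph{outer lens} is an open disk $D\subset\mathbb S^2$ which is bounded by two noncrossing parallel edges of $G$, contains $o$, and contains no vertex. The two edges are the \emph{sides} of $D$, and their endpoints are its \emph{tips}. A \emph{spoke} of $D$ is an arc in $D$ from $o$ to a tip. Up to homotopy in $X$, there is exactly one spoke of $D$ to each tip.

\begin{lemma}\label{two}
For any two distinct outer lenses $D$ and $D'$, one can choose the two spokes of $D$ and the two spokes of $D'$ so that one of the following holds.
\begin{enumerate}
\item[(i)] One spoke is common to $D$ and $D'$, and the three resulting arcs are pairwise disjoint in $X$.
\item[(ii)] The four spokes are pairwise disjoint in $X$, and those of $D$ alternate with those of $D'$ around $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the components of $D\cap\partial D'$ the \emph{cuts} of $D$, and the components of $D\setminus\partial D'$ the \emph{pieces} of $D$. Define the cuts and pieces of $D'$ symmetrically. Let $R$ be the component of $D\cap D'$ containing $o$. It is a piece of both lenses.

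A cut of $D$ cannot join the two tips, as it would then be an edge homotopic to a side of $D$. It cannot join two interior points of the same side, since $G$ is single-crossing. Thus, either it is \emph{transversal}, that is, it joins interior points of different sides, or it runs from a tip to an interior point of a side. In the latter case, it cuts off a half-bigon from $D$, which must contain $o$. Cuts starting at different tips would cut off disjoint half-bigons, so they cannot both be present.

It follows that a side $f$ of $D'$ contains at most one cut of $D$. Indeed, $f$ crosses $\partial D$ at most twice, and each crossing is an end of only one cut. Two cuts in $f$ would therefore start at the two endpoints of $f$, which we have just excluded. So $D$ has at most three pieces. They are Jordan domains, arranged in a row, and they lie alternately inside and outside $D'$. In particular, every piece outside $D'$ is adjacent to $R$ along a cut. The same statements hold with $D$ and $D'$ interchanged.

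We claim that \emph{if a vertex $u$ lies in the closure of $D\cap D'$, then $R$ is a half-bigon at $u$.} Such a vertex is a tip of both lenses. If no cut of either lens started at $u$, then $D$ and $D'$ would coincide near $u$. They would then have the same sides, and would be equal. So we may assume that a cut of $D$ starts at $u$. The smallest half-bigon cut off from $D$ by such a cut contains $o$ and contains no further cut. Hence it is $R$, as claimed. In particular, the closure of $D\cap D'$ contains at most one vertex.

Suppose first that it contains a vertex $u$. The other tip $v$ of $D$ lies on the boundary of a piece $P$ of $D$ outside $D'$, and the other tip $v'$ of $D'$ lies on the boundary of a piece $P'$ of $D'$ outside $D$. The regions $R,P,P'$ are pairwise disjoint, and $P$ and $P'$ are adjacent to $R$. We can therefore join $o$ to $u$ within $R$, to $v$ through $R$ and $P$, and to $v'$ through $R$ and $P'$, by three disjoint arcs. This gives (i).

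Now suppose that the closure of $D\cap D'$ contains no vertex. Then all cuts are transversal, and the pieces at the tips of each lens lie outside the other lens. So each lens has three pieces, of which $R$ is the middle one. Thus, $R$ is a quadrilateral whose sides are alternately cuts of $D$ and cuts of $D'$. Join $o$ within $R$ to these four sides by disjoint arcs, and continue each arc through the adjacent piece to its tip. These four pieces are pairwise disjoint, so we obtain (ii).
\end{proof}

\begin{lemma}\label{count}
There are at most $2n-2$ outer lenses.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of all geodesics homotopic to a spoke of an outer lens, and let $N=|\Sigma|$. By Lemma~\ref{two}, the members of $\Sigma$ are pairwise disjoint. They form a crossing-free bipartite multigraph with vertex classes $\{o\}$ and $V$. Make it connected by joining $o$ to every isolated vertex, without creating crossings. As no two edges are homotopic, every face has at least four sides, and Euler's formula gives
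$$N\le 2(n+1)-4=2n-2.$$

Represent the universal cover of $X$ as the upper half-plane, with a small loop around $o$ acting by $z\mapsto z+1$. For an arc starting at $o$, consider the other endpoints of its lifts starting at $\infty$. They define a point of $\mathbb R/\mathbb Z$, which depends only on the homotopy class of the arc, and determines this class. Disjoint non-homotopic arcs leave $o$ in the cyclic order of these points. Moreover, if the spokes of an outer lens correspond to $x$ and $y$, where $x<y<x+1$, then its sides lift to the geodesics from $x$ to $y$ and from $y$ to $x+1$. Hence, distinct outer lenses give distinct pairs of members of $\Sigma$.

Place the members of $\Sigma$, in their cyclic order around $o$, at equally spaced points $1,\ldots,N$ of a circle, and represent each outer lens by the chord joining its spokes. By Lemma~\ref{two} and the previous paragraph, any two of these chords share an endpoint or cross. Two distinct chords $ij$ and $i'j'$ with $i+j\equiv i'+j'\pmod N$ are parallel, hence disjoint. So there are at most $N$ chords; compare \cite[Lemma~5.3]{P}.
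\end{proof}

Let $H$ be the auxiliary graph on the vertex set $E(G)$, in which two edges of $G$ are adjacent if they are the sides of an outer lens.

\begin{lemma}\label{fiber}
If two edges of $G$ are homotopic in $Y$, then they belong to the same component of $H$.
\end{lemma}

\begin{proof}
Let $e$ and $f$ be such edges, with endpoints $u$ and $v$. Together they form a simple closed curve or a figure eight. For any two further vertices $y$ and $z$, this closed curve is contractible in $\mathbb S^2\setminus\{y,z\}$. Different faces of a simple closed curve or of a figure eight have different winding numbers. Therefore, all vertices other than $u$ and $v$ lie in the same face of $e\cup f$.

If $e$ and $f$ do not cross, then the other face must contain $o$, since $e$ and $f$ are not homotopic in $X$. This face is an outer lens, and we are done.

If they cross, then $e\cup f$ has three faces: two half-bigons and a quadrilateral $Q$. Each half-bigon contains a point of $V\cup\{o\}$. So one of them contains $V\setminus\{u,v\}$, the other one, $Z$, contains $o$, and $Q$ contains no puncture. Thus, $Q$ lifts to a convex quadrilateral in the hyperbolic plane, with two opposite ideal vertices. Let $g$ be the geodesic diagonal of $Q$ from $u$ to $v$.

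Any edge $h\ne e,f,g$ meets $Q$ in geodesic segments. Each of them crosses $g$ at most once, and a segment ending at $u$ or $v$ does not cross $g$. If $h$ crossed $g$ twice, it would therefore have at least three crossings with $e$ and $f$ together, which is impossible. By the maximality of $G$ and the uniqueness of geodesics, $g$ is an edge of $G$. It divides $Q$ into two triangles. Attaching either triangle to $Z$, we obtain an outer lens, one with sides $e,g$ and the other with sides $f,g$. So $e,g,f$ is a path in $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $q(G)$ denote the number of homotopy classes in $Y$ that contain an edge of $G$. By Lemma~\ref{fiber}, $q(G)$ is at least the number of components of $H$. By Lemma~\ref{count}, $H$ has at most $2n-2$ edges. Consequently,
\begin{equation}\label{classes}
q(G)\ge |E(G)|-(2n-2).
\end{equation}
Theorem~\ref{prz}, applied to $Y$, gives $q(G)\le 2(n-1)(n-2)$. Therefore,
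$$|E(G)|\le 2(n-1)(n-2)+2(n-1)=2(n-1)^2,$$
as required.
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{seclower}

Let $m=n-2\ge2$. The vertices will be the points
$$a=(0,1),\qquad b=(0,-1),\qquad v_i=(i,0)\quad(1\le i\le m),$$
and we write $c=v_m$. Let $T$ be the straight-line tree formed by the path $v_1v_2\ldots v_m$ and the edges $av_1$ and $bv_1$. Its leaves are $a,b,c$.

Cut the plane open along $T$. The boundary of the resulting surface is a circle $\Gamma$, which runs along both sides of every edge of $T$. It visits the vertices $2n-2$ times in total, and we call these visits \emph{corners}. Each leaf has one corner, denoted by the same letter. The leaves divide $\Gamma$ into three closed \emph{sectors}: the \emph{upper} one from $a$ to $c$, the \emph{lower} one from $b$ to $c$, and the \emph{left} one from $a$ to $b$. A sector contains at most one corner of each vertex.

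For $0\le x\le m$, let $x^+$ and $x^-$ be the points with abscissa $x$ in the upper and the lower sector, respectively. We write $[x,y]^+$ and $[x,y]^-$ for the corresponding subintervals of these sectors. Thus, $0^+=a$, $0^-=b$, and $m^+=m^-=c$. For $1\le i\le m-1$, the vertex $v_i$ has the corners $i^+$ and $i^-$. The vertex $v_1$ has a third corner, $*$, in the left sector. See Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5]
\draw[thick] (0,1)--(1,0)--(0,-1);
\draw[thick] (1,0)--(6,0);
\fill (0,1) circle (1.3pt);
\fill (0,-1) circle (1.3pt);
\foreach \i in {1,...,6} {\fill (\i,0) circle (1.3pt);}
\foreach \i in {1,...,5} {
  \node[above] at (\i,0) {\scriptsize $\i^+$};
  \node[below] at (\i,0) {\scriptsize $\i^-$};}
\node[left] at (0,1) {$a$};
\node[left] at (0,-1) {$b$};
\node[right] at (6,0) {$c$};
\node at (0.75,0) {$*$};
\draw[dashed] (2,0) to[out=35,in=100,looseness=1.2] (4.5,0) to[out=-80,in=-110,looseness=1.4] (6,0);
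\draw[dashed] (0,1) to[out=-90,in=130] (0.4,-0.6) to[out=-50,in=-145] (3,0);
\node at (3.6,0.9) {$\alpha_{2,4}$};
\node at (1.9,-0.9) {$\gamma_3$};
\end{tikzpicture}
\caption{The tree $T$ for $n=8$, its corners, and two of the new edges.}\label{fig}
\end{figure}

Identify the cut plane with the closed upper half-plane modulo horizontal translation by $2n-2$, so that the corners become the integers. For a closed interval $I\subsetneq\Gamma$, the \emph{arch} over $I$ is the curve represented by the semicircle with diameter $I$. Call $I$ \emph{short} if its interior contains at most one leaf.

\begin{lemma}\label{arches}
The arches over two distinct short intervals cross at most once. If they cross, then each interval has an endpoint in the interior of the other. They do not cross if the intervals are nested or have disjoint interiors.
\end{lemma}

\begin{proof}
Lift the intervals to the real line. The crossings correspond to those translates of the second interval whose endpoints strictly alternate with the endpoints of the first. This gives the last two assertions. If there were two such translates, then the interiors of the two intervals would cover $\Gamma$. This is impossible, as there are three leaves.
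\end{proof}

Let $G_0$ consist of the edges of $T$ and the arches over all short intervals of length at least $2$ whose endpoints are corners. For the moment, we tolerate loops. By Lemma~\ref{arches}, $G_0$ is single-crossing.

Any two corners bound at least one short interval. They bound two short intervals precisely if both are leaves, or if one lies in the interior of a sector and the other is the leaf outside that sector. There are $3+(2n-5)=2n-2$ such pairs. On the other hand, exactly $2n-2$ short intervals between corners have length $1$. Hence,
\begin{equation}\label{base}
|E(G_0)|=\binom{2n-2}{2}+(n-1)=2(n-1)^2.
\end{equation}

Now delete from $G_0$ the arches joining the following pairs of corners:
\begin{equation}\label{deleted}
\{i^+,j^-\}\ \ (1\le i\le j\le m-1),\qquad \{*,j^-\}\ \ (1\le j\le m-1),\qquad \{*,1^+\}.
\end{equation}
Each of these pairs is joined by exactly one arch. So we have deleted $\binom m2+m$ edges, including all loops. Call the remaining edges \emph{old}.

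We add four types of \emph{new} edges. Each new edge crosses $T$ at a single point $p$, in the interior of an edge of $T$. It consists of two arches, its \emph{halves}, which arrive at $p$ from opposite sides, and whose intervals lie in two different sectors. We choose a different point $p$ for each new edge, and denote its abscissa by $x$.
\begin{itemize}
\item For $0\le i<k\le m-2$, the edge $\alpha_{i,k}$ joins $v_i$ (or $a$, if $i=0$) to $c$, and crosses $v_kv_{k+1}$. Its intervals are $[i,x]^+$ and $[x,m]^-$.
\item For $1\le k\le m-1$, the edge $\beta_k$ joins $a$ to $v_{k-1}$ (or to $b$, if $k=1$), and crosses $v_kv_{k+1}$. Its intervals are $[0,x]^+$ and $[k-1,x]^-$.
\item For $2\le j\le m$, the edge $\gamma_j$ joins $a$ to $v_j$, and crosses $bv_1$. Its intervals are the part of the left sector from $a$ to $p$, and $[x,j]^-$.
\item The edge $\delta$ joins $b$ to $v_2$, and crosses $av_1$. Its intervals are the part of the left sector from $b$ to $p$, and $[x,2]^+$.
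\end{itemize}
Let $G$ be the resulting topological multigraph. The number of new edges is
$$\binom{m-1}{2}+(m-1)+(m-1)+1=\binom m2+m,$$
so $|E(G)|=2(n-1)^2$, by (\ref{base}).

Note that \emph{a new edge has no endpoint in common with the edge of $T$ that it crosses.} We say that a half \emph{covers} the corners in the interior of its interval. These corners are as follows.
$$
\begin{array}{c|c|c}
 &\text{first half}&\text{second half}\\ \hline
\alpha_{i,k}&(i+1)^+,\ldots,k^+&(k+1)^-,\ldots,(m-1)^-\\
\beta_k&1^+,\ldots,k^+&k^-\\
\gamma_j&*&1^-,\ldots,(j-1)^-\\
\delta&*&1^+
\end{array}
$$

\begin{lemma}\label{single}
$G$ is single-crossing.
\end{lemma}

\begin{proof}
Two old edges cross at most once, and so do a new edge and an edge of $T$. Suppose that an old arch crosses a new edge twice. By Lemma~\ref{arches}, it joins a corner covered by the first half to a corner covered by the second half. According to the table, every such pair of corners appears in (\ref{deleted}), a contradiction.

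Consider two new edges. Halves in different sectors do not cross, and halves in the same sector cross at most once. So it suffices to consider edges that use the same two sectors, and to find one sector in which they do not cross. Two edges of type $\alpha$ have nested lower intervals, two edges of type $\beta$ have nested upper intervals, and two edges of type $\gamma$ have nested left intervals. Finally, let $\alpha_{i,k}$ and $\beta_l$ cross $T$ at the abscissas $x$ and $y$, respectively. If $x<y$, then $[i,x]^+\subset[0,y]^+$. If $x>y$, then $[x,m]^-$ and $[l-1,y]^-$ are disjoint.
\end{proof}

\begin{lemma}\label{parallel}
No two parallel edges of $G$ cross.
\end{lemma}

\begin{proof}
An edge of $T$ is crossed only by new edges that share no endpoint with it, so we can ignore the edges of $T$. We distinguish three cases.
\smallskip

\emph{Two old arches.} Suppose first that one of their common endpoints is a leaf $z$. If their intervals leave $z$ in the same direction, then they are nested. If they leave $z$ in opposite directions and their interiors meet, then, being short, they end at two different corners of the sector not containing $z$. These corners cannot belong to the same vertex, so this does not happen.

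Suppose next that the endpoints are $v_i$ and $v_j$, where $1\le i<j\le m-1$. In view of (\ref{deleted}), there are at most four possible intervals: $[i,j]^+$; the interval from $*$ through $a$ to $j^+$, if $i=1$; the interval from $j^+$ through $c$ to $i^-$; and $[i,j]^-$. The first two are nested, the last two are nested, and the interiors of the first two are disjoint from those of the last two.
\smallskip

\emph{An old arch and a new edge.} If they cross, then the new edge covers an end of the old arch, which is a corner of one of its own endpoints. By the table, this happens only for $\beta_k$ with $k\ge2$ and the corner $(k-1)^+$. But the only short interval between $a$ and $(k-1)^+$ is $[0,k-1]^+$. It is contained in the upper interval of $\beta_k$ and is disjoint from the lower one.
\smallskip

\emph{Two new edges.} The only parallel pairs are $\{\alpha_{i,k},\alpha_{i,l}\}$, $\{\alpha_{0,k},\gamma_m\}$, and $\{\beta_{j+1},\gamma_j\}$. For the first pair, the intervals are nested in both sectors. For the other two, the only common sector is the lower one. There, the intervals of $\alpha_{0,k}$ and $\gamma_m$ are nested, while those of $\beta_{j+1}$ and $\gamma_j$ meet only at $j^-$.
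\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By Lemmas~\ref{single} and~\ref{parallel}, it remains to show that the bounded open region $\Delta$ enclosed by two parallel edges $e$ and $f$ of $G$ contains a vertex.

Suppose that $e$ is new, and let $t$ be the edge of $T$ that it crosses. The endpoints of $t$ do not lie on $e\cup f$. Distinct new edges crossing $t$ are never parallel, so $f$ does not cross $t$. Hence, $t$ crosses the boundary of $\Delta$ exactly once, and one of its endpoints lies in $\Delta$.

Now suppose that $e$ and $f$ are old, and that $\Delta$ contains no vertex. The multigraph $T\cup e\cup f$ has no crossings, and an edge of $T$ can meet $\Delta$ only if it is parallel to $e$ and $f$. Therefore, $T\cup e\cup f$ has a bounded face with only two sides. On the other hand, in the half-plane model, every bounded face lies directly below an arch, say, the arch over $I$. If there is another arch below it, over $J\subsetneq I$, then the face has $|I|-|J|+2\ge3$ sides, where $|I|$ stands for the length of $I$. Otherwise, it has $|I|+1\ge3$ sides. This contradiction shows that $G$ is separated.
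\end{proof}

For completeness, consider $n=2$ and $n=3$. In a separated multigraph, $j$ parallel edges determine $j-1$ bounded regions, each containing one of the other $n-2$ vertices. So there are at most $\binom n2(n-1)$ edges, that is, at most $1$ and $6$, respectively. To attain $6$, keep only the vertices $a,b,c$ in the above construction, and the six old arches between them. The two arches joining two of these leaves enclose the third.

\section{Proof of Corollary \ref{cor}}\label{seccor}

We use the notation of Section~\ref{secupper}. If two parallel edges form a simple closed curve with a vertex on each side, then they are not homotopic in $Y$. So the upper bound is a direct consequence of Theorem~\ref{prz}.

For the lower bound, let $G$ be the multigraph constructed in Section~\ref{seclower}. By Theorem~\ref{upper}, it has the largest possible number of edges among all non-homotopic single-crossing multigraphs on its vertex set. Replacing the edges by geodesics does not change $q(G)$, so (\ref{classes}) applies and gives
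$$q(G)\ge 2(n-1)^2-(2n-2)=2(n-1)(n-2).$$
Keep one edge of $G$ from each homotopy class in $Y$. The remaining multigraph is single-crossing, and any two of its parallel edges form a simple closed curve. There is a vertex on each side of this curve, for otherwise the two edges would be homotopic in $Y$. Thus, we have a strongly separated single-crossing multigraph with $2(n-1)(n-2)$ edges. \hfill$\Box$

\begin{thebibliography}{9}

\bibitem{ACNS} M. Ajtai, V. Chv\'atal, M. Newborn, and E. Szemer\'edi, Crossing-free subgraphs, in: \emph{Theory and Practice of Combinatorics}, North-Holland Math. Stud. \textbf{60}, 1982, 9--12.

\bibitem{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{FPS} J. Fox, J. Pach, and A. Suk, On the number of edges of separated multigraphs, in: \emph{Graph Drawing and Network Visualization}, Lecture Notes in Comput. Sci. \textbf{12868}, Springer, 2021, 223--227. Also arXiv:2108.11290.

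\bibitem{HP} A. Hubard and H. Parlier, Crossing lemmas for $k$-systems of arcs, arXiv:2403.15261, 2024.

\bibitem{KPTU} M. Kaufmann, J. Pach, G. T\'oth, and T. Ueckerdt, The number of crossings in multigraphs with no empty lens, \emph{J. Graph Algorithms Appl.} \textbf{25} (2021), 383--396.

\bibitem{L} F. T. Leighton, \emph{Complexity Issues in VLSI}, MIT Press, 1983.

\bibitem{PT} J. Pach and G. T\'oth, A crossing lemma for multigraphs, \emph{Discrete Comput. Geom.} \textbf{63} (2020), 918--933.

\bibitem{P} P. Przytycki, Arcs intersecting at most once, \emph{Geom. Funct. Anal.} \textbf{25} (2015), 658--670.

\end{thebibliography}

\end{document}
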